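\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}

\DeclareMathOperator{\RNG}{RNG}
\DeclareMathOperator{\EMST}{EMST}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\gap}{gap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{A Simpler Time-Space Trade-Off for Euclidean Minimum
Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a read-only array of $n$ sites in the plane, and let
$s \in \{1, \dots, n\}$. Banyassady, Barba, and Mulzer showed that
the edges of the \emph{Euclidean minimum spanning tree} of $S$ can
be reported by increasing length in $O\big((n^3/s^2)\log s\big)$
time with $O(s)$ cells of workspace. We give a simpler proof of
their theorem.

We view Kruskal's algorithm as acting on a single permutation of a
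fixed set. Each edge swaps two values of the permutation, and it
belongs to the tree exactly when this swap merges two cycles. A
table of $O(s)$ \emph{marked} elements can follow a whole batch of
swaps, and it is kept small just by erasing marks. No auxiliary
graph is needed, and no net of edges has to be rebuilt. The same
view also shows that the tree can be reported, in unsorted order,
in $O(n^2 \log n)$ time with constant workspace. This answers a
question of Banyassady, Barba, and Mulzer.
\end{abstract}

\section{Introduction}

The \emph{Euclidean minimum spanning tree} $\EMST(S)$ of a set $S$
of $n$ sites in the plane is the shortest tree of line segments
with vertex set $S$. With linear space, it can be found in
$O(n \log n)$ time. We study the problem in the
\emph{limited-workspace model}~\cite{survey}. Here, the input may
be read but not changed, and the output goes to a write-only
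stream. Apart from this, an algorithm has $O(s)$ memory cells, each
holding a coordinate or an integer with $O(\log n)$ bits.

Asano, Mulzer, Rote, and Wang~\cite{AMRW} computed $\EMST(S)$ in
$O(n^3)$ time for $s = 1$. Banyassady, Barba, and Mulzer~\cite{BBM}
extended this to a deterministic $O\big((n^3/s^2)\log s\big)$-time
algorithm for all $s$. They feed the edges of the relative
neighborhood graph to Kruskal's algorithm in batches of $s$, and
they test connectivity by walking along face boundaries. The walks
are kept short by an \emph{$s$-net}, a set of half-edges whose
spacing on the long boundaries is bounded from above and from
below. For each batch, they compress the boundaries into an
auxiliary multigraph and run Kruskal's algorithm on it. Then they
trace the faces of this multigraph, compute positions for a new
net, and locate these positions by a second series of walks.

\paragraph{Our results.}
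We prove the theorem of~\cite{BBM} at full strength: the algorithm
is deterministic, it works for every $s$, and its output is sorted
(Theorem~\ref{thm:main}). The face boundaries of a growing,
disconnected graph are replaced by one permutation of \emph{all}
half-edges, including those that have not been inserted yet.
Inserting an edge then just swaps two values. This simplifies each
of the three main steps.
\begin{itemize}
\item The test for tree edges follows by counting cycles. There is
one successor rule, with no special cases for isolated sites or
outer faces.
\item Since the half-edges of a batch exist before they are
inserted, we can mark them in advance. A swap of two marked
elements merely exchanges two entries in a table. This replaces the
auxiliary multigraph and the second instance of Kruskal's
algorithm.
\item Such a swap does not affect the unmarked stretches of the
permutation, so the marks stay dense by themselves. The
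reconstruction of the net is replaced by one rule: erase a mark if
its two neighbors are close.
\end{itemize}

Section~\ref{sec:constant} is not needed for the trade-off. There,
we use the same permutation to report $\EMST(S)$, in unsorted
order, in $O(n^2 \log n)$ time with $O(1)$ cells. The existence of
an $o(n^3)$-time algorithm with constant workspace was asked
in~\cite{BBM} and in~\cite[Open Problem~2]{survey}, and we know of
no earlier answer.

\paragraph{Related work.}
Testing an edge by a walk along a face is due to Asano
et~al.~\cite{AMRW}. From~\cite{BBM} we keep the relative
neighborhood graph, the batches, and the idea of parallel walks
between $O(s)$ stored half-edges; our marks are a relaxed form of
their net. The two subroutines in Section~\ref{sec:rng} are also
theirs, building on work for Voronoi diagrams~\cite{voronoi}. We
prove both again, so that no result of~\cite{BBM} is assumed.

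Our other tools are classic. Embedded graphs are commonly described
by permutations~\cite{MT}, and the swap is essentially the
\emph{splice} operation of Guibas and Stolfi~\cite{GS}. Shortcuts
along the cycles of a permutation go back to
Hellman~\cite{Hellman}; see also Munro et~al.~\cite{MRRR}. Cyclic
tours are kept in balanced trees by, e.g., Henzinger and
King~\cite{HK}. Running two searches in lockstep and paying only
for the shorter one, as in Section~\ref{sec:constant}, is a
technique of Even and Shiloach~\cite{ES}. Related two-way searches
were used with little memory by Fich, Munro, and
Poblete~\cite{FMP} and by Bose and Morin~\cite{BM}.

\section{Preliminaries and Notation}

As in~\cite{BBM}, the set $S$ is in \emph{general position}: its
pairwise distances are distinct, no three sites are collinear, and
no four are cocircular. We assume $n \geq 2$, and we read $\log s$
as $\max\{1, \log_2 s\}$.

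\paragraph{Relative Neighborhood Graphs.}
A site $r$ \emph{blocks} a pair of sites $p, q$ if both $|pr|$ and
$|qr|$ are less than $|pq|$. For $P \subseteq S$, the
\emph{relative neighborhood graph} $\RNG(P)$ joins the pairs in $P$
that no site of $P$ blocks. It is a plane straight-line graph that
contains $\EMST(P)$~\cite{Toussaint}, and it can be computed in
$O(|P| \log |P|)$ time and $O(|P|)$ space~\cite{Supowit,Lingas}.
Its degrees are at most five. Indeed, if $pq$ and $pr$ are edges
with $|pq| < |pr|$, then $|qr| > |pr|$, as $q$ does not block
$p, r$. Hence the two edges form an angle of more than $60^\circ$.

\paragraph{Kruskal's Algorithm.}
Set $G = \RNG(S)$, and let $e_1, \dots, e_m$ be its edges by
increasing length, so that $2m \leq 5n$. For $0 \leq i \leq m$, let
$G_i$ be the graph on $S$ with the edges $e_1, \dots, e_i$. By the
correctness of Kruskal's algorithm~\cite{CLRS}, the edge $e_i$ is
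in $\EMST(S)$ if and only if its endpoints lie in different
components of $G_{i-1}$.

\paragraph{Lists.}
With balanced trees, disjoint lists with $O(s)$ elements in total
can be stored in $O(s)$ cells so that each of the following takes
$O(\log s)$ time: finding the list that contains a given element,
splitting a list after a given element, and concatenating two
lists~\cite[Chapter~4]{AHU}.

\section{Computing the Relative Neighborhood Graph}
\label{sec:rng}

The graph $G$ does not fit into the workspace, so we access it
through two subroutines. For both, we cut the input array into
$\lceil n/s \rceil$ \emph{blocks} of at most $s$ sites.

\begin{lemma}\label{lem:neighbors}
Given a set $Q$ of $O(s)$ sites, we can find all edges of $G$ with
an endpoint in $Q$ in $O(n \log s)$ time, using $O(s)$ cells.
\end{lemma}

\begin{proof}
We keep a set $C$ of candidate edges, initially empty, and we pass
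over the blocks twice. For each block $B$, we compute $\RNG(P)$,
where $P$ consists of $Q$, $B$, and the endpoints of the
candidates. In the first pass, we replace $C$ by the edges of
$\RNG(P)$ with an endpoint in $Q$. In the second pass, we delete
the candidates that are not in $\RNG(P)$. We always have
$|C| \leq 5|Q|$, so a block takes $O(s \log s)$ time and $O(s)$
cells.

An edge $pq$ of $G$ with $p \in Q$ lies in $\RNG(P)$ whenever
$q \in P$. Thus, it is a candidate once the first pass has handled
the block of $q$, and it remains one. Any other candidate is
blocked by some site $r$, and it is gone once the second pass has
handled the block of $r$.
\end{proof}

\begin{lemma}\label{lem:batch}
Given $e_i$ (or nothing, if $i = 0$), we can find the sequence
$e_{i+1}, \dots, e_j$, where $j = \min\{i+s, m\}$, in
$O\big((n^2/s) \log s\big)$ time, using $O(s)$ cells.
\end{lemma}

\begin{proof}
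Apply Lemma~\ref{lem:neighbors} to each block in turn. After each
call, sort the $O(s)$ edges in the workspace, and retain only the
$s$ shortest distinct ones that are not in $G_i$, i.e., that are
longer than $e_i$.
\end{proof}

\section{A Simple Time-Space Trade-Off for EMST}
\label{sec:main}

We first restate Kruskal's algorithm in terms of a permutation.
Then we show how to follow this permutation with $O(s)$ cells.

\subsection{Edges as Swaps}

To \emph{swap} two elements $x \neq y$ in a permutation $\pi$ means
to exchange the values $\pi(x)$ and $\pi(y)$. The effect on the
cycles is immediate from the definition.

\begin{observation}\label{obs:swap}
Let $A$ and $B$ denote possibly empty sequences. Swapping $x$ and
$y$ \emph{merges} two cycles $(A\,x)$ and $(B\,y)$ into
$(A\,x\,B\,y)$, and it \emph{splits} a cycle $(A\,x\,B\,y)$ into
$(A\,x)$ and $(B\,y)$. All other cycles stay the same.
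\end{observation}

Each edge $pq$ of $G$ has two \emph{half-edges}, $x = (p,q)$ with
\emph{tail} $p$ and $\bar x = (q,p)$ with tail $q$. Let $D$ be the
set of all $2m \leq 5n$ half-edges. For $x \in D$, let $\sigma(x)$
be the next half-edge of $G$ with the same tail, in clockwise
order. For $0 \leq i \leq m$ and $x \in D$, define
\[
  \pi_i(x) =
  \begin{cases}
    \sigma(\bar x), & \text{if the edge of $x$ is in $G_i$,}\\
    \sigma(x),      & \text{otherwise.}
  \end{cases}
\]
Then $\pi_0 = \sigma$, and $\pi_i$ arises from $\pi_{i-1}$ by
swapping the two half-edges of $e_i$. In particular, each $\pi_i$
is a permutation of $D$. The next lemma is the only place in this
section where planarity is used.

\begin{lemma}\label{lem:merge}
The edge $e_i$ is in $\EMST(S)$ if and only if its two half-edges
lie on different cycles of $\pi_{i-1}$.
\end{lemma}

\begin{proof}
An application of $\pi_{i-1}$ either keeps the tail or moves it
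along an edge of $G_{i-1}$. Hence, all tails on one cycle of
$\pi_{i-1}$ lie in one component of $G_{i-1}$. It follows that each
of the $n-1$ edges of $\EMST(S)$ causes a merge.

It remains to see that there are no further merges. The permutation
$\pi_0$ has $n$ cycles, one per site. The permutation
$\pi_m \colon x \mapsto \sigma(\bar x)$ is the usual rule for
tracing the face to the left of $x$~\cite{MT}. Since $G$ is
connected and plane, $\pi_m$ has one cycle per face of $G$, and
these are $m - n + 2$ by Euler's formula. If $a$ of the $m$ swaps
are merges, then $n - a + (m - a) = m - n + 2$, so $a = n-1$.
\end{proof}

\subsection{Marked Half-Edges}

Set $\ell = 10 \lceil n/s \rceil$. Let $\pi$ be a permutation of
$D$, and let $M \subseteq D$ be a set of \emph{marked} half-edges.
A \emph{run} is a sequence $z, \pi(z), \dots, \pi^k(z)$ of distinct
unmarked half-edges. We call $M$ \emph{dense} for $\pi$ if every
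run has fewer than $\ell$ elements.

For $x \in M$, let $\gap(x)$ be the least $g \geq 1$ with
$\pi^g(x) \in M$, and let $\nxt(x) = \pi^{\gap(x)}(x)$. The
\emph{table} of $\pi$ stores $\nxt(x)$ and $\gap(x)$ for all
$x \in M$. The cycles of $\nxt$ are those of $\pi$ with the
unmarked elements left out, and the gaps sum to at most
$|D| \leq 5n$. If $M$ is dense, then every gap is at most $\ell$.
We now show how to compute, update, and shrink the table.

\begin{lemma}\label{lem:table}
Given $e_i$ (or nothing, if $i = 0$) and a set $M$ of size $O(s)$
that is dense for $\pi_i$, we can compute the table of $\pi_i$ in
$O\big((n^2/s) \log s\big)$ time, using $O(s)$ cells.
\end{lemma}

\begin{proof}
Start a walk at each $x \in M$, and apply $\pi_i$ until the walk
reaches a mark. All walks advance together. For one step, we apply
Lemma~\ref{lem:neighbors} to the endpoints of the current
half-edges. This gives $\sigma(z)$ and $\sigma(\bar z)$ for each
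current half-edge $z$, and comparing the length of $z$ with that of
$e_i$ tells us which one is $\pi_i(z)$. Marks are recognized by
binary search in $M$. A step takes $O(n \log s)$ time, and there
are at most $\ell = O(n/s)$ steps.
\end{proof}

\begin{lemma}\label{lem:update}
Let $\pi'$ arise from $\pi$ by swapping two marked elements $x$ and
$y$. If $M$ is dense for $\pi$, then it is dense for $\pi'$. The
table of $\pi'$ is the table of $\pi$ with the entries for $x$ and
$y$ exchanged.
\end{lemma}

\begin{proof}
The two permutations agree on all unmarked elements, so they have
the same runs. For the same reason, the walk from a mark to the
next mark is determined by its first step. The swap exchanges the
first steps from $x$ and $y$, and it changes no other.
\end{proof}

\begin{lemma}\label{lem:erase}
Given a set $M$ that is dense for $\pi$ and the table of $\pi$, we
can find in $O(|M|)$ time a subset of $M$ that is dense for $\pi$
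and has at most $s$ elements.
\end{lemma}

\begin{proof}
Store the cycles of $\nxt$ as doubly linked lists, and visit each
mark $y$ once. Let $x$ be the mark that currently has
$\nxt(x) = y$. If
\[
  \gap(x) + \gap(y) \leq \ell,
\]
we erase the mark $y$; if $x \neq y$, we also add $\gap(y)$ to
$\gap(x)$ and set $\nxt(x)$ to $\nxt(y)$. Every new run contains
$y$, so it has at most $\gap(x) + \gap(y) - 1 < \ell$ elements.
(This includes the case $x = y$, where the whole cycle has
$\gap(y)$ elements.) Thus, the set stays dense.

If $y$ survives its visit, then the gaps before and after $y$ sum
to more than $\ell$. Later erasures can only enlarge these two
gaps. Adding up over the final marks counts each gap twice, so
there are at most $2 \cdot 5n/\ell \leq s$ of them.
\end{proof}

\subsection{The Algorithm}

Putting the lemmas together, we obtain the main theorem
of~\cite{BBM}.

\begin{theorem}\label{thm:main}
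Let $S$ be a set of $n$ sites in the plane in general position,
given in a read-only array, and let $s \in \{1, \dots, n\}$. There
is a deterministic algorithm that reports the edges of $\EMST(S)$
by increasing length in $O\big((n^3/s^2)\log s\big)$ time, using
$O(s)$ cells of workspace.
\end{theorem}

\begin{proof}
Between two rounds, the algorithm stores only the last processed
edge $e_i$ and a set $M$ of at most $s$ marks that is dense for
$\pi_i$. We start with $i = 0$ and $M = \emptyset$. This set is
dense, since the cycles of $\pi_0$ have at most $5 < \ell$
elements. We repeat the following round until no edges are left.
\begin{enumerate}
\item Find the next batch $e_{i+1}, \dots, e_j$
(Lemma~\ref{lem:batch}), and mark all its half-edges.
\item Compute the table of $\pi_i$ (Lemma~\ref{lem:table}).
\item For $t = i+1, \dots, j$: report $e_t$ if its half-edges lie
on different cycles of $\nxt$. Whether or not $e_t$ is reported,
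exchange the table entries of its two half-edges.
\item Erase marks until at most $s$ remain
(Lemma~\ref{lem:erase}), and set $i = j$.
\end{enumerate}
After Step~1, the set $M$ is still dense, and $|M| \leq 3s$. By
Lemma~\ref{lem:update} and induction, when Step~3 reaches $e_t$, we
hold the table of $\pi_{t-1}$, and $M$ is dense for $\pi_{t-1}$.
So by Lemma~\ref{lem:merge}, we report $e_t$ if and only if it is
in $\EMST(S)$. After Step~3, the set $M$ is dense for $\pi_j$ and
we hold the table of $\pi_j$. Hence, Step~4 restores the invariant.

For Step~3, we store each cycle of $\nxt$ as a list in a balanced
tree. One split and one concatenation rotate any given element to
the end of its list. Thus, by Observation~\ref{obs:swap}, the test
and the swap for an edge need $O(1)$ list operations, and Step~3
takes $O(s \log s)$ time. Altogether, a round takes
$O\big((n^2/s)\log s\big)$ time and $O(s)$ cells, and there are
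$\lceil m/s \rceil = O(n/s)$ rounds.
\end{proof}

\section{Improvement for Constant Workspace}
\label{sec:constant}

A single test as in Lemma~\ref{lem:merge} may need a linear number
of steps. However, if we start from both half-edges at once, the
average number of steps is only logarithmic.

\begin{theorem}\label{thm:constant}
Let $S$ be a set of $n$ sites in the plane in general position,
given in a read-only array. We can report the edges of $\EMST(S)$,
in some order, in $O(n^2 \log n)$ time, using $O(1)$ cells of
workspace.
\end{theorem}

\begin{proof}
With Lemma~\ref{lem:neighbors} for $s = 1$, we list the edges of
$G$ in $O(n^2)$ time, each from its endpoint of smaller index. Let
$e_i$ be the current edge, with half-edges $x$ and $\bar x$. We do
not know $i$, but $G_{i-1}$ consists of the edges shorter than
$e_i$, so we can evaluate $\pi_{i-1}$ in $O(n)$ time. We walk along
$\pi_{i-1}$ from $x$ and from $\bar x$ in lockstep, until one walk
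arrives at $x$ or $\bar x$. By Lemma~\ref{lem:merge}, the edge
$e_i$ is in $\EMST(S)$ if and only if this walk has returned to its
own start. Let $c_i$ be the number of steps. It suffices to show
that $\sum_i c_i = O(n \log n)$.

We use a standard fact: if a partition of $D$ is coarsened by
repeatedly uniting two classes, then the sizes of the smaller
classes sum to at most $|D| \log_2 |D|$. Indeed, whenever an
element lies in the smaller class, the size of its class at least
doubles.

If $e_i \in \EMST(S)$, then $c_i$ is the length of the shorter of
the two cycles of $\pi_{i-1}$ through $x$ and $\bar x$. Partition
$D$ by the component of $G_{i-1}$ that contains the tail. As in the
proof of Lemma~\ref{lem:merge}, each cycle of $\pi_{i-1}$ lies
within one class. The classes of $x$ and $\bar x$ are distinct, and
inserting $e_i$ unites them. The partition only gets coarser as $i$
increases, so these $c_i$ sum to $O(n \log n)$.

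If $e_i \notin \EMST(S)$, then by Observation~\ref{obs:swap},
$c_i$ is the length of the shorter of the two cycles of $\pi_i$
through $x$ and $\bar x$. Now partition $D$ by the face of $G_i$
that contains the face of $G$ to the left of the half-edge. Each
cycle of $\pi_i$ lies within one class: for $z \in D$, either
$\pi_i(z) = \pi_m(z)$, which has the same face of $G$ on its left
as $z$; or the edge of $z$ is missing from $G_i$, and
$\pi_i(z) = \pi_m(\bar z)$ has on its left the face of $G$ across
this missing edge. Since $e_i$ lies on a cycle of $G_i$, the Jordan
curve theorem shows that the classes of $x$ and $\bar x$ are
distinct, and deleting $e_i$ unites them. This partition only gets
coarser as $i$ decreases, so these $c_i$ also sum to $O(n \log n)$.
\end{proof}

\section{Conclusion}

The marks of Section~\ref{sec:main} use no geometry. They apply to
any permutation that starts with short cycles, that can be
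evaluated in batches, and whose swaps are known one batch ahead.

Theorem~\ref{thm:constant} is faster than Theorem~\ref{thm:main}
when $s = o(\sqrt{n})$, but its output is not sorted. Two questions
remain. Can the sorted sequence of edges be produced in $o(n^3)$
time with constant workspace? And can the two methods be combined
to report $\EMST(S)$, in any order, in deterministic time
$(n^2/s) \log^{O(1)} n$ for all $s$?

\end{document}
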